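# A Short Proof that the Moduli Space of Singular Yamabe Metrics is Real Analytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzeo, Pollack and Uhlenbeck proved that the complete conformal metrics of scalar curvature $n(n-1)$ on the $n$-sphere with $k$ punctures form, locally, a real analytic variety of formal dimension $k$. We give a short proof which assumes only textbook analysis. The index of the linearized operator comes from the Lax–Milgram lemma and one ordinary differential equation on each end, and the rest of the linear theory is a dimension count. The asymptotics of solutions at the punctures are proved as well. Local coordinates on the moduli space are given by the values of the conformal factor at finitely many points.

## I. Introduction

The singular Yamabe problem asks for a complete metric of constant scalar curvature, conformal to the round metric $g_0$, on the complement of a closed set $\Lambda\subset\mathbb S^n$, $n\ge3$. We take $\Lambda=\{p_1,\dots,p_k\}$, $k\ge2$, and scalar curvature $n(n-1)$. The problem is then to find $u>0$ with
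$$
\begin{gathered}
\Delta_{g_0}u-\tfrac{n(n-2)}4u+\tfrac{n(n-2)}4u^{\frac{n+2}{n-2}}=0\quad\text{on } M=\mathbb S^n\setminus\Lambda,\\
g=u^{\frac4{n-2}}g_0\ \text{ complete}.
\end{gathered}\tag{1.1}
$$
Schoen [S1] showed that solutions exist. Caffarelli, Gidas and Spruck [CGS] showed that at each puncture a solution approaches a radial one, called a Delaunay solution. The convergence is exponential in cylindrical coordinates [KMPS].

Let $\mathcal M_\Lambda$ be the set of solutions of (1.1), with the topology of locally uniform convergence. By elliptic estimates this is also the $C^\infty_{\rm loc}$ topology. We prove the main theorem of Mazzeo, Pollack and Uhlenbeck [MPU, Theorem 1.4, Corollary 5.5 and Theorem 6.13] in the following form.

**Theorem 1.2.** *$\mathcal M_\Lambda$ is locally a real analytic variety of formal dimension $k$. More precisely, for $g\in\mathcal M_\Lambda$ let $d$ be the dimension of the $L^2$ nullspace of $\Delta_g+n$. Then $d<\infty$, and there are points $x_1,\dots,x_{k+d}\in M$, an open set $O\subset\mathbb R^{k+d}$ and a real analytic map $\kappa:O\to\mathbb R^d$ such that*
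$$u\longmapsto\big(u(x_1),\dots,u(x_{k+d})\big)$$
*is a homeomorphism from a neighborhood of $g$ in $\mathcal M_\Lambda$ onto $\kappa^{-1}(0)$. These charts are analytically compatible. If $d=0$, then $\mathcal M_\Lambda$ is a real analytic manifold of dimension $k$ near $g$.*

The proof in [MPU] quotes the asymptotics theorem and then has two parts. The linear part uses the Fourier–Laplace transform, analytic Fredholm theory, a decomposition lemma proved by shifting contours, and a deformation to cylindrical ends followed by Melrose's relative index theorem. The nonlinear part passes through the space of all metrics of constant scalar curvature. Kusner, Mazzeo and Pollack [KMP] replaced the nonlinear part by a Lyapunov–Schmidt reduction. Theirs is the simplest proof we know of. It takes over the asymptotics theorem and the linear part unchanged, and the same route is followed in recent work on $Q$-curvature [CRS].

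We keep the Lyapunov–Schmidt reduction and replace what comes before it. The main observation is that the index on *decaying* functions can be read off directly. Up to a compact error, the linearized operator is coercive on functions with zero spherical mean along the ends. What remains is one ordinary differential operator of index $-1$ for each end. Adding the two Delaunay parameters of each end gives index $-k+2k=k$, and the decomposition lemma follows by comparing dimensions. The asymptotics are also easy for solutions defined on all of $M$, because Schoen's convexity of round balls gives asymptotic symmetry at once, with universal constants. Finally, we stretch each end so that its period does not depend on the parameters, which makes the equation analytic in them.

Several ingredients are borrowed. The identity in Lemma 2.5 comes from the proof of [MPU, Lemma 2.21]. Lemma 3.4 is due to Schoen [S2], cf. [P], [C], and we prove it by reflection in the small-volume form of [BN]. The study of the spherical mean as a solution of a perturbed ODE goes back to [CGS], cf. [HLT], and the role of the Pohožaev invariant to [CGS] and [KMPS]. Mazzeo and Pacard [MP] treated the model operator on one end by separating variables. Dimension counts by duality on manifolds with cylindrical ends appear in [Pa]. Fixing a period by rescaling time is the classical device of Lindstedt and Poincaré. No result of these papers is assumed below.

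In §II we record two facts about the Delaunay solutions. §III proves the asymptotics, which the earlier proofs quote. The linear analysis occupies §IV, and Theorem 1.2 is proved in §V. §VI compares our formulation with that of [MPU].

## II. Delaunay Solutions

### ODE Analysis

Throughout, $m=(n-2)/2$ and
$$F(y)=\tfrac{m^2}2\big(y^{2+2/m}-y^2\big),\qquad f(y)=F'(y)=m(m+1)y^{1+2/m}-m^2y .$$
The metric $y(t)^{2/m}(dt^2+d\theta^2)$ on $\mathbb R\times\mathbb S^{n-1}$ has scalar curvature $n(n-1)$ exactly when
$$y''+f(y)=0.\tag{2.1}$$
The flow $\Phi_t$ of (2.1) in the variables $(y,z)=(y,y')$ preserves $H(y,z)=\frac12z^2+F(y)$. Let $\Omega=\{y>0,\ H<0\}$. For $a\in\Omega$ write $\Phi_t(a)=(y_a(t),y_a'(t))$. The $y_a$ are the Delaunay solutions. Since they are labelled by Cauchy data, the constant solution needs no separate treatment.

**Lemma 2.2.** *There is a real analytic function $T>0$ on $\Omega$ such that $T(a)$ is a period of $y_a$. For $a$ in a compact subset of $\Omega$,*
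$$|D\Phi_t(a)|\le C(1+|t|),\qquad t\in\mathbb R.\tag{2.3}$$
*No nonzero solution of $\phi''+f'(y_a)\phi=0$ lies in $L^2(0,\infty)$.*

*Proof.* We have $F(0)=F(1)=0$, and the only critical point of $F$ in $(0,1)$ is a nondegenerate minimum $y_*$. Hence $\xi=\operatorname{sgn}(y-y_*)\sqrt{2F(y)-2F(y_*)}$ is an analytic coordinate on $(0,1)$. Write $y=\eta(\xi)$. In the coordinates $(\xi,z)$ the set $\Omega$ is a disc, and (2.1) reads $(\xi,z)'=(z,-\xi)/\eta'(\xi)$. The orbits are concentric circles, and the one through $(\xi,z)$ has period
$$T=\int_0^{2\pi}\eta'(\xi\cos\vartheta+z\sin\vartheta)\,d\vartheta .$$
This is positive and analytic on the whole disc. It follows that
$$\Phi_t(a)=\Psi\big(t/T(a),a\big),\qquad \Psi\ \text{ analytic on }(\mathbb R/\mathbb Z)\times\Omega.\tag{2.4}$$
Differentiating in $a$ gives (2.3). It also shows that every solution of the linearized equation has the form $\phi_0+t\phi_1$, with $\phi_0,\phi_1$ of period $T(a)$. Such a function is in $L^2(0,\infty)$ only if it is zero. ∎

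### The Nonradial Modes

The first nonzero eigenvalue of $-\Delta_\theta$ on $\mathbb S^{n-1}$ is $n-1$. The next identity will therefore control all nonradial modes at once.

**Lemma 2.5.** *If $y=y_a$ and $\psi=y^{1+1/m}$, then*
$$n-1-f'(y)-\frac{\psi''}\psi=-\frac{2(m+1)H(a)}{m^2y^2},$$
*and this is bounded below by a positive constant.*

*Proof.* Insert $y''/y=m^2-m(m+1)y^{2/m}$ and $(y'/y)^2=m^2-m^2y^{2/m}+2H/y^2$ into
$$\frac{\psi''}\psi=\frac{m+1}m\,\frac{y''}y+\frac{m+1}{m^2}\Big(\frac{y'}y\Big)^2 .$$
The terms without $H$ add up to $(m+1)^2-(m+1)(m+2)y^{2/m}$, which is $n-1-f'(y)$. Finally, $H(a)<0$ and $y<1$. ∎

## III. Solutions with Isolated Singularities

### Cylindrical Coordinates

For each $j$ choose stereographic coordinates $x\in\mathbb R^n$ with $p_j$ at the origin, scaled so that the $k$ balls $\{|x|\le3\}$ are disjoint. On the end $E_j=\{0<|x|\le1\}$ put $t=-\log|x|$ and $\theta=x/|x|$. On $M_0=M\setminus\bigcup E_j$ put $t=0$.

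Fix a smooth metric $h$ on $M$, conformal to $g_0$ and equal to $dt^2+d\theta^2$ on each end. From now on $u$ denotes the conformal factor relative to $h$, so that $g=u^{2/m}h$. This only multiplies the $u$ of (1.1) by a fixed positive function. The equation becomes
$$N_h(u):=\Delta_hu-\tfrac{n-2}{4(n-1)}R(h)\,u+m(m+1)u^{1+2/m}=0,\tag{3.1}$$
and on each end it reads
$$u_{tt}+\Delta_\theta u+f(u)=0.\tag{3.2}$$

**Theorem 3.3.** *For each $u\in\mathcal M_\Lambda$ there is a unique $a(u)=(a_1,\dots,a_k)\in\Omega^k$ such that $u-y_{a_j}\to0$ along $E_j$. The map $u\mapsto a(u)$ is continuous, and*
$$|\nabla^i(u-y_{a_j})|\le C_ie^{-t}\quad\text{on }E_j,\qquad i\ge0,$$
*with constants that are locally uniform in $u$.*

To prove this we fix one puncture. In its stereographic coordinates write $g=U^{2/m}|dx|^2$. Then $\Delta U+m(m+1)U^{1+2/m}=0$ on $\mathbb R^n\setminus\Lambda$, and $u=|x|^mU$ on the end.

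### Convexity of Balls

**Lemma 3.4.** *If a closed ball $\overline B_\rho(c)$ lies in $\mathbb R^n\setminus\Lambda$ and $\nu$ is its inward unit normal, then $\partial_\nu\log U\le m/\rho$ on its boundary.*

*Proof.* For $0<\lambda\le\rho$ the Kelvin transform
$$U_\lambda(x)=\Big(\frac\lambda{|x-c|}\Big)^{2m}U\Big(c+\frac{\lambda^2(x-c)}{|x-c|^2}\Big)$$
is a positive solution of the same equation on $B_\lambda=B_\lambda(c)$, away from a finite set $Z_\lambda$. Let $w_\lambda=(U-U_\lambda)^+$ on $B_\lambda$. This function vanishes on $\partial B_\lambda$ and is at most $\max_{\overline B_\rho}U$. Also $-\Delta(U-U_\lambda)\le Cw_\lambda$, with $C$ independent of $\lambda$.

Multiply this inequality by $\zeta^2w_\lambda$, where $0\le\zeta\le1$ is a cutoff vanishing near $Z_\lambda$, and integrate:
$$\int|\nabla(\zeta w_\lambda)|^2\le C\int w_\lambda^2+\int w_\lambda^2|\nabla\zeta|^2 .$$
Since $n\ge3$, we can let $\zeta\to1$ with $\int|\nabla\zeta|^2\to0$. The inequalities of Sobolev and Hölder then give
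$$\|w_\lambda\|^2_{2n/(n-2)}\le C\,|\{w_\lambda>0\}|^{2/n}\,\|w_\lambda\|^2_{2n/(n-2)} .$$
So there is a $\mu>0$ such that $w_\lambda=0$ whenever $|\{w_\lambda>0\}|<\mu$.

The set of $\lambda\in(0,\rho]$ with $w_\lambda=0$ therefore contains all small $\lambda$, and it is closed by continuity. It is also open. Indeed, if $w_\lambda=0$, then $U_\lambda-U$ is nonnegative and superharmonic on $B_\lambda\setminus Z_\lambda$. It is not identically zero, for then $U$ would be bounded near the origin and $g$ would be incomplete. Hence it is positive, and $|\{w_{\lambda'}>0\}|\to0$ as $\lambda'\to\lambda$ by dominated convergence.

Thus $U\le U_\rho$ in $B_\rho$, with equality on the boundary. There we get $0\le\partial_\nu(U_\rho-U)=2mU/\rho-2\partial_\nu U$. ∎

### Asymptotics

*Proof of Theorem 3.3.* A difference of two continuous periodic functions cannot tend to zero unless it vanishes. This gives uniqueness. For the rest we proceed in three steps.

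*Step 1: asymptotic symmetry.* The constants in this step do not depend on $u$. Given $0<|x|\le1$ and a unit vector $\nu$, apply Lemma 3.4 to the ball of radius $\rho$ centered at $x+\rho\nu$. We may always take $\rho=|x|/3$. If $\nu\perp x$ we may take $\rho=1$, because that ball still misses the origin. In cylindrical coordinates these two choices give
$$|\nabla\log u|\le4m,\qquad|\nabla_\theta\log u|\le me^{-t}.\tag{3.5}$$
By (3.2), $m(m+1)u^{2/m}\le m^2-\Delta\log u$. By (3.5) and the divergence theorem, the integral of $u^{2/m}$ over $[t,t+1]\times\mathbb S^{n-1}$ is bounded. Using (3.5) again, we get $u\le C$.

Let $y(t)$ be the mean of $u(t,\cdot)$. For a rotation $A$ of $\mathbb S^{n-1}$, the difference $u-u\circ A$ is $O(e^{-t}y)$ by (3.5). It solves an equation $\Delta w+cw=0$ with $c$ bounded, so its gradient is also $O(e^{-t}y)$ for $t\ge1$. Averaging over $A$ gives
$$|u-y|+|\nabla(u-y)|\le Ce^{-t}y,\qquad t\ge1.\tag{3.6}$$
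The Pohožaev invariant
$$P=\frac1{|\mathbb S^{n-1}|}\int_{\mathbb S^{n-1}}\Big(\tfrac12u_t^2-\tfrac12|\nabla_\theta u|^2+F(u)\Big)\,d\theta$$
is independent of $t$, as one sees by differentiating and using (3.2). From (3.6), the bound $|y'|\le4my$ and the mean of (3.2), we obtain
$$H(y,y')=P+O(e^{-t}y^2),\qquad \epsilon(t):=y''+f(y)=O(e^{-t}y).\tag{3.7}$$

*Step 2: $P<0$.* Suppose $P\ge0$. Then (3.7) gives
$$(y'/y)^2\ge m^2(1-y^{2/m})-Ce^{-t}.\tag{3.8}$$
At a critical point of $y$ we thus have $y^{2/m}\ge1-Ce^{-t}$, and so $y''/y\le-m+Ce^{-t}$. For large $t$ every critical point is therefore a strict maximum. Hence $y$ is eventually monotone and has a limit $y_\infty$.

Now $y''\to-f(y_\infty)$. Since $y$ converges, $f(y_\infty)=0$ and $y'\to0$. Then $F(y_\infty)=P\ge0$, which excludes $y_\infty=y_*$ and leaves $y_\infty=0$. By (3.8), $y$ decays exponentially, and so does $u$. The rays $\theta=\text{const}$ have finite length, contradicting completeness.

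*Step 3: convergence.* Fix $u^0\in\mathcal M_\Lambda$, and put $q=(y,y')$. The invariant $P$ is continuous in $u$. By Step 2 and (3.7) there are $\mu,t_0>0$ such that, for all $u$ near $u^0$ and all $t\ge t_0$, the point $q(t)$ lies in the compact invariant set $K=\Omega\cap\{H\le-\mu\}$. The differential of a flow preserves its generating vector field, so for $r\ge t_0$
$$\frac d{dr}\Phi_{t-r}(q(r))=D\Phi_{t-r}(q(r))\,(0,\epsilon(r))=O\big((1+|r-t|)e^{-r}\big),\tag{3.9}$$
where we used (2.3).

Taking $t=0$, we see that $a=\lim_{r\to\infty}\Phi_{-r}(q(r))\in K$ exists uniformly in $u$. In particular it is continuous in $u$. Taking $t\ge t_0$ and integrating (3.9) over $r\ge t$, we get $|\Phi_t(a)-q(t)|\le Ce^{-t}$. With (3.6) this gives $|u-y_a|\le Ce^{-t}$. Both $u$ and $y_a$ solve (3.2) and lie between fixed positive constants, so interior estimates give the same bound for all derivatives. ∎

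## IV. Linear Analysis

Fix $u\in\mathcal M_\Lambda$, and let $y_j=y_{a_j}$ be its model on $E_j$. The linearization of (3.1) at $u$ is $L=\Delta_h+V$, where $V=f'(u)$ on the ends. By conformal covariance, $L(u\phi)=u^{1+2/m}(\Delta_g+n)\phi$. Since $u$ lies between positive constants, the $L^2$ nullspace of $L$ has dimension $d$.

For an integer $s\ge0$, let $H^s_\gamma$ be the space of $v$ with $e^{-\gamma t}\nabla^iv\in L^2(M,h)$ for all $i\le s$. For $\delta>0$ set
$$\mathcal K=\ker L\cap H^1_{-\delta},\qquad\mathcal J=\ker L\cap H^1_\delta .$$
These are the decaying and the slowly growing Jacobi fields.

### Fredholm Theory

**Proposition 4.1.** *For all sufficiently small $\delta>0$, the operator $L:H^{s+2}_{-\delta}\to H^s_{-\delta}$ is Fredholm of index $-k$, and $\dim\mathcal J=k+\dim\mathcal K$.*

*Proof.* It is enough to show that $L:H^1_{-\delta}\to(H^1_\delta)^*$ is Fredholm of index $-k$. Indeed, its nullspace is $\mathcal K$, and its range is then the annihilator of $\mathcal J$. If $v\in H^1_{-\delta}$ and $Lv\in H^s_{-\delta}$, then interior estimates summed along the ends give $v\in H^{s+2}_{-\delta}$. So the operator in the statement also has nullspace $\mathcal K$ and a range of codimension $\dim\mathcal J$.

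Choose a smooth $\psi>0$ on $M$ equal to $y_j^{1+1/m}$ on $E_j$. Set $V_0=f'(y_j)$ on $E_j$ and $V_0=-1-\Delta\psi/\psi$ on $M_0$. The function $V-V_0$ is bounded and tends to zero at infinity, so by Rellich's theorem it is a compact perturbation. We may therefore replace $-L$ by the operator defined by the form
$$B(v,\phi)=\int_M\langle\nabla v,\nabla\phi\rangle-V_0v\phi,\qquad v\in H^1_{-\delta},\ \phi\in H^1_\delta .$$

Next require both $v$ and $\phi$ to have mean zero on each of the $k$ spheres $\partial E_j$. This imposes $k$ conditions on each side, so it affects neither the Fredholm property nor the index. The restricted spaces split as
$$X_\gamma\oplus R_{1,\gamma}\oplus\dots\oplus R_{k,\gamma},\qquad\gamma=\mp\delta .$$
Here $X_\gamma\subset H^1_\gamma$ consists of the functions with mean zero on every cross-section of every end. The space $R_{j,\gamma}=e^{\gamma t}H^1_0(0,\infty)$ consists of functions of $t$ on $E_j$ that vanish at $t=0$, extended by zero. Since $V_0$ depends only on $t$ on the ends, $B$ is block diagonal. We show that the first block is invertible and that each of the others has index $-1$.

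*The first block.* For $v\in X_0$, integration by parts gives
$$B(v,v)=\int_M|\nabla v-v\nabla\log\psi|^2-\int_M\Big(V_0+\frac{\Delta\psi}\psi\Big)v^2 .$$
On $E_j$ the first integrand is at least $|\nabla_\theta v|^2$, and $\int_{E_j}|\nabla_\theta v|^2\ge(n-1)\int_{E_j}v^2$. By Lemma 2.5 and the choice of $V_0$ on $M_0$, we get $B(v,v)\ge c\int v^2$ for some $c\in(0,1]$. Take $\delta^2<c$. Then
$$B(e^{-\delta t}v,e^{\delta t}v)=B(v,v)-\delta^2\int_M|\nabla t|^2v^2\ge(c-\delta^2)\int_Mv^2 .$$
The left side is also at least $\int|\nabla v|^2-C\int v^2$, so it is coercive on $X_0$. Multiplication by $e^{\gamma t}$ is an isomorphism from $X_0$ to $X_\gamma$. By the Lax–Milgram lemma this block is invertible.

*The radial blocks.* Drop the condition $v(0)=0$, but keep $\phi(0)=0$. We claim that the operator becomes invertible. Restoring the one condition then gives index $-1$.

Injectivity is the last assertion of Lemma 2.2. For surjectivity, write a functional on $R_{j,\delta}$ as $\phi\mapsto\int_{E_j}(\alpha\phi'-\beta\phi)$, with $\alpha,\beta\in e^{-\delta t}L^2(0,\infty)$. This functional equals $B(v,\cdot)$ if
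$$v'=w+\alpha,\qquad w'=-f'(y_j)v+\beta .$$
A solution of this system is
$$(v,w)(t)=-\int_t^\infty D\Phi_{t-r}\big(\Phi_r(a_j)\big)\,(\alpha,\beta)(r)\,dr .$$
After conjugation by $e^{\delta t}$, the kernel is at most $C(1+r-t)e^{-\delta(r-t)}$ by (2.3). Young's inequality shows that $v$ and $w$ lie in $e^{-\delta t}L^2$, and hence so does $v'$. ∎

### The Deficiency Subspace

Fix such a $\delta<1$, and a smooth cutoff $\chi(t)$ equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. For $b\in(\mathbb R^2)^k$, let $\phi_j$ be the derivative of $y_a$ at $a=a_j$ in the direction $b_j$. Define $w_b=\chi\phi_j$ on $E_j$ and $w_b=0$ on $M_0$.

By Lemma 2.2 the $w_b$ form a $2k$-dimensional space $W\subset H^2_\delta$, and $W\cap L^2=0$. For $t\ge2$ we have $Lw_b=(f'(u)-f'(y_j))\phi_j$, so $LW\subset H^s_{-\delta}$ by Theorem 3.3.

**Corollary 4.2.** *$\mathcal K$ is the whole $L^2$ nullspace of $L$, so $d=\dim\mathcal K<\infty$. The operator*
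$$L:H^{s+2}_{-\delta}\oplus W\longrightarrow H^s_{-\delta}\tag{4.3}$$
*has nullspace $\mathcal J$, of dimension $k+d$. Its range $\mathcal R$ is closed and has codimension $d$.*

*Proof.* By Proposition 4.1, the index of (4.3) is $-k+2k=k$. Integration by parts shows that $\mathcal K$ annihilates its range. Its nullspace therefore has dimension at least $k+\dim\mathcal K=\dim\mathcal J$. But this nullspace is contained in $\mathcal J$. So it equals $\mathcal J$, and $\operatorname{codim}\mathcal R=\dim\mathcal K$.

An $L^2$ Jacobi field lies in $H^1$ by interior estimates, and hence in $\mathcal J\subset H^{s+2}_{-\delta}\oplus W$. Its component in $W$ is square integrable, and so vanishes. ∎

## V. The Real Analytic Structure of $\mathcal M_\Lambda$

### Stretching the Ends

Fix $u^0\in\mathcal M_\Lambda$ and an integer $s>n/2$. Let $a^0=a(u^0)$, and apply §IV to $u^0$. For $a\in\Omega^k$ near $a^0$ put $\tau_j=T(a_j)/T(a^0_j)$. Define a diffeomorphism $\sigma_a$ of $M$ and a function $Y_a$ by
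$$\sigma_a(t,\theta)=\big(t+(\tau_j-1)\chi(t)t,\ \theta\big),\qquad Y_a=\chi(t)\,y_{a_j}(\tau_jt)\qquad\text{on }E_j,$$
with $\sigma_a=\mathrm{id}$ and $Y_a=0$ on $M_0$. The purpose of the stretching is that $y_{a_j}(\tau_jt)$ has the fixed period $T(a_j^0)$.

Let $\mathcal X=\mathbb R^{2k}\times H^{s+2}_{-\delta}$. By Theorem 3.3, $v^0=u^0-Y_{a^0}$ lies in $H^{s+2}_{-\delta}$. For $(a,v)\in\mathcal X$ near $(a^0,v^0)$ set
$$u_{a,v}=(Y_a+v)\circ\sigma_a^{-1},\qquad\mathcal F(a,v)=N_{\sigma_a^*h}(Y_a+v)=N_h(u_{a,v})\circ\sigma_a .\tag{5.1}$$

**Proposition 5.2.** *On a small neighborhood of $(a^0,v^0)$ the following hold.*

1. *$\mathcal F$ is a real analytic map into $H^s_{-\delta}$.*
2. *$D\mathcal F(a^0,v^0)=L\circ I$, where $I:\mathcal X\to H^{s+2}_{-\delta}\oplus W$ is an isomorphism and $I(b,v)=v$ on $M_0$.*
3. *$(a,v)\mapsto u_{a,v}$ is a homeomorphism from $\mathcal F^{-1}(0)$ onto a neighborhood of $u^0$ in $\mathcal M_\Lambda$.*

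*Proof.* (1) By (2.4), $y_{a_j}(\tau_jt)$ is the first component of $\Psi(t/T(a^0_j),a_j)$. Since $\mathbb R/\mathbb Z$ is compact, $Y_a$ extends holomorphically to complex $a$ near $a^0$, with each $t$-derivative bounded uniformly on $M$. The same is true of the coefficients of $N_{\sigma_a^*h}$, which are rational in $\tau_j$.

Let $v$ be complex too. By Sobolev embedding, the values of $Y_a+v$, and those of $Y_a$ for $t\ge2$, stay in a compact convex subset of the open right half-plane, where $f$ is holomorphic. For $t\ge2$, equation (2.1) gives
$$\mathcal F(a,v)=\tau_j^{-2}v_{tt}+\Delta_\theta v+v\int_0^1f'(Y_a+\lambda v)\,d\lambda .$$
The product and composition estimates for $H^s$, $s>n/2$, now show that $\mathcal F$ is bounded in $H^s_{-\delta}$ on a complex neighborhood of $(a^0,v^0)$. Its value at each point of $M$ is holomorphic in $(a,v)$, and point evaluations span a dense subspace of the dual of $H^s_{-\delta}$. So $\mathcal F$ is weakly holomorphic, and hence holomorphic.

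(2) Differentiate (5.1) pointwise and use $N_h(u^0)=0$. This gives $D\mathcal F=L\circ I$, where $I$ is the derivative of $(a,v)\mapsto u_{a,v}$. For large $t$ we have $u_{a,v^0}=y_{a_j}(t)+v^0(t/\tau_j,\theta)$. Hence
$$I(b,v)=v+w_b+\ell(b),$$
where $\ell(b)$ is smooth, is linear in $b$, vanishes on $M_0$, and equals $-D\tau_j(b_j)\,t\,\partial_tv^0$ far out on $E_j$. By Theorem 3.3, $\ell(b)\in H^{s+2}_{-\delta}$. So $I$ is an isomorphism.

(3) If $\mathcal F(a,v)=0$, then $u=u_{a,v}$ is a $C^2$, hence smooth, solution of (3.1). It is bounded below by a positive constant, so $u\in\mathcal M_\Lambda$, and it depends continuously on $(a,v)$. Since $u-y_{a_j}\to0$ along $E_j$, the pair is recovered from $u$ by
$$a=a(u),\qquad v=u\circ\sigma_a-Y_a .\tag{5.3}$$

Conversely, for any $u\in\mathcal M_\Lambda$ near $u^0$, define $(a,v)$ by (5.3). By Theorem 3.3, $a$ is continuous in $u$, and hence so is $v$ in the $C^\infty_{\rm loc}$ topology. The same theorem gives $|\nabla^iv|\le C_ie^{-\tau_jt}$ locally uniformly in $u$, and we may assume $\tau_j>(1+\delta)/2$. By dominated convergence, $v$ is continuous in $u$ as an element of $H^{s+2}_{-\delta}$. Thus (5.3) is a continuous inverse, defined on a full neighborhood of $u^0$. ∎

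### Reduction to Finite Dimensions

*Proof of Theorem 1.2.* By unique continuation, a Jacobi field that vanishes on the open set $M_0$ is zero. So there are points $x_1,\dots,x_{k+d}\in M_0$ at which evaluation gives an isomorphism $\mathcal J\to\mathbb R^{k+d}$. Let $\Pi$ be a bounded projection of $H^s_{-\delta}$ onto $\mathcal R$, and identify its nullspace with $\mathbb R^d$. Define
$$G(a,v)=\big(\Pi\mathcal F(a,v);\ v(x_1),\dots,v(x_{k+d})\big)\in\mathcal R\times\mathbb R^{k+d}.$$

By Corollary 4.2 and Proposition 5.2, the first component of $DG(a^0,v^0)$ is surjective with nullspace $I^{-1}\mathcal J$. The second component maps this nullspace isomorphically onto $\mathbb R^{k+d}$. By the analytic inverse function theorem, $G$ is a real analytic diffeomorphism from a neighborhood of $(a^0,v^0)$ onto a product $O'\times O$ of open sets, with $0\in O'$. Put
$$\kappa(z)=(1-\Pi)\,\mathcal F\big(G^{-1}(0,z)\big)\in\mathbb R^d,\qquad z\in O .$$
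Then $\kappa$ is real analytic, and $G$ carries $\mathcal F^{-1}(0)$ onto $\{0\}\times\kappa^{-1}(0)$. Since $u_{a,v}=v$ on $M_0$, Proposition 5.2(3) gives the asserted chart. If $d=0$, its image is the open set $O\subset\mathbb R^k$.

Finally, for any $x\in M_0$, the value $u(x)$ is obtained by evaluating the second component of $G^{-1}(0,z)$ at $x$. It is thus the restriction of an analytic function of $z\in O$. The set $M_0$ does not depend on $u^0$, so any two of these charts are analytically related. ∎

## VI. Concluding Remarks

### The Topology and the Ambient Space

In [MPU], two solutions are close when their Delaunay parameters are close and their remainders are close in a weighted Sobolev space. By Theorem 3.3 this agrees with locally uniform convergence. Proposition 5.2 and Corollary 4.2 give the analytic map, with surjective linearization when $d=0$, of [MPU, Theorem 5.4]. The map $G$ is an ambient analytic diffeomorphism taking the moduli space to a finite dimensional variety, as in [MPU, Theorem 6.13], and its domain involves only conformal factors. The equality $\dim\mathcal J/\mathcal K=k$ is [MPU, Theorem 4.24]. We have not treated the separate result of [MPU] on generic conformal classes.

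### The Role of the Stretching

Suppose one writes $u=y_a+v$ on an end without stretching. Differentiating the equation in $a$ produces the term $(f'(y_a+v)-f'(y_a))\,\partial_ay_a$. When the period varies, this has size $t|v|$, and it need not lie in the weighted space containing $v$. This loss is not discussed in [MPU, §5] or [KMP, §3]. In the gluing construction of [LZ] it is absorbed by giving up some weight. Fixing the period removes it, so that the inverse function theorem applies in a single pair of spaces.
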